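\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Auteq}{\mathrm{Auteq}}

\numberwithin{equation}{section}

\title[Faithfulness of braid group actions]{A short proof of faithfulness for\\
braid group actions on derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small
{\bf Abstract.} Seidel and Thomas proved that the twists along an $(A_m)$-configuration of
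$n$-spherical objects, $n \geq 2$, generate a faithful braid group action, and more precisely
that no nontrivial braid fixes all objects of the configuration. We give a short proof, the
same for all $n \geq 2$, from one long exact sequence and the braid relations.

Like Brav--Thomas and Nordskova--Volkov, we read off a first letter of a positive braid from
the degrees of morphisms. The simplification comes from bounding these degrees by a function on
the Dynkin diagram, which may be changed in the course of the induction.}
\end{quote}

\section{Introduction}

\subsection{Twists on derived categories}

Take a smooth complex projective variety $X$ of dimension $n$, and write $D^b(X)$ for its
bounded derived category. An object $E \in D^b(X)$ is {\em spherical} if $\Hom^*(E,E) \iso
H^*(S^n;\C)$ and $E \otimes \omega_X \iso E$. Seidel and Thomas \cite{seidel-thomas} associate
to such an object a self-equivalence $T_E$, the {\em twist} along $E$. Suppose that
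$E_1,\dots,E_m$ are spherical, and that $\Hom^*(E_i,E_j)$ is one-dimensional for $|i-j| = 1$ and
zero for $|i-j| \geq 2$. Then the twists obey the relations between the standard generators
$g_1,\dots,g_m$ of the braid group $B_{m+1}$, and one obtains a homomorphism
\[
\rho: B_{m+1} \longrightarrow \Auteq(D^b(X)), \qquad g_i \longmapsto T_{E_i}.
\]

\begin{theorem}[Seidel--Thomas] \label{th:faithful}
If $n \geq 2$, then $\rho$ is injective.
\end{theorem}

This is a special case of their main result \cite[Theorem 2.18]{seidel-thomas}, which allows
more general derived categories over any field, and which says that every nontrivial braid moves
one of the $E_i$. Our aim is a simple proof of that result in its full strength. It is stated
below as Theorem \ref{th:main}.

\subsection{Earlier proofs\label{subsec:earlier}}

The argument in \cite{seidel-thomas} has two substantial parts. Obstruction theory and a
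computation of Hochschild cohomology show that the differential graded endomorphism algebra of
$E_1 \oplus \dots \oplus E_m$ is formal. This reduces the question to the work of Khovanov and
Seidel \cite{khovanov-seidel}, in which dimensions of morphism spaces are identified with
intersection numbers of curves on a punctured disc.

For $n = 2$, Brav and H.~Thomas \cite{brav-thomas} found a proof which avoids both parts and
covers all diagrams of type ADE. They reduce to positive braids $b$, and use the Garside normal
form to show that the morphisms of highest degree from the $E_j$ to the $\rho(b)(E_l)$ reveal a
first letter of $b$. Hirano and Wemyss \cite[Appendix A]{hirano-wemyss} simplified this for
Kleinian singularities by means of torsion pairs. There are also proofs for particular model
categories, by Licata and Queffelec \cite{licata-queffelec} for zigzag algebras and by Qiu and
Woolf \cite{qiu-woolf} for Ginzburg algebras. The recent preprint \cite{openai} treats arbitrary
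Artin groups acting on complexes over framed zigzag algebras. To pass from a model to an
arbitrary configuration one again needs a formality theorem.

The simplest earlier proof known to us which covers all configurations and all $n \geq 2$ is due
to Nordskova and Volkov \cite[sections 3 and 4]{nordskova-volkov}. They dispense with the normal
form, and prove by induction that a morphism whose degree lies in a certain window below the
highest degree reveals a first letter. The difficulty is that the inductive step trades a
morphism out of $E_j$ for one out of a neighbour $E_i$, and the degree drops by $n/2-1$ (in the
symmetric normalization used below). For $n>2$ the new morphism may therefore miss the window.
They bring it back by a second, inner recursion, which strips commuting generators off the
braid. One has to show that this recursion uses generators of only one parity, that it never
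repeats a generator, and that the morphism survives it. The whole induction takes seven steps,
four of them needed only for $n>2$, and rests on a five-part lemma about degrees.

\subsection{Outline of the paper}

Section \ref{sec:actions} fixes the setting, proves two standard lemmas, and states the theorem.
Section \ref{sec:faithfulness} contains the proof, whose idea is as follows. To a braid we attach
$m$ {\em heights}, the $j$-th being the top degree of a morphism from $E_j$ to the transformed
configuration. A {\em ceiling} is any upper bound for the heights which varies by at most $n/2-1$
from one vertex of the diagram to the next. The claim is that a positive braid begins with $g_j$
whenever its $j$-th height is positive and touches {\em some} ceiling. The drop in degree is now
harmless, because the ceiling can drop too. The inner recursion is replaced by changing a single
number, and the estimates for windows by the fact that removing a first letter preserves
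ceilings.

{\em Attribution.} The reduction to positive braids and the use of top degrees come from
\cite{brav-thomas}. From \cite{nordskova-volkov} we take the shape of the induction in
Proposition \ref{th:peaks}: choose a shortest counterexample, of highest degree, and show that it
begins with $g_ig_jg_i$. The contribution of this paper is the notion of ceiling and its use in
that induction. No result of those two papers is assumed. From \cite{seidel-thomas} we use only
the existence of $\rho$, which the statement of the theorem presupposes.

\section{Braid group actions\label{sec:actions}}

\subsection{Positive braids}

Fix $m \geq 1$. Two indices $i,j \in \{1,\dots,m\}$ are {\em neighbours} if $|i-j| = 1$. The
relations of $B_{m+1}$ are $g_ig_jg_i = g_jg_ig_j$ if $i,j$ are neighbours, and $g_ig_j = g_jg_i$
otherwise. Let $B^+ \subset B_{m+1}$ be the submonoid generated by the $g_i$. Its elements are
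called positive. Since the relations are homogeneous, all positive words for a given $b \in B^+$
have the same length. We say that $b$ {\em begins with} $g_i$ if $b \in g_iB^+$. Apart from the
presentation, the only fact about braids which we need is the following one, due to Garside
\cite{garside}.

\begin{lemma} \label{th:fractions}
Every $g \in B_{m+1}$ has the form $a^{-1}b$ with $a,b \in B^+$.
\end{lemma}

\begin{proof}
Put $\delta = g_1 \cdots g_m$. The relations give $\delta g_i = g_{i+1}\delta$ for $i<m$. Hence
$\delta^2 = g_2 \cdots g_m \delta g_m$, and so $g_1\delta^2 = \delta^2 g_m$. These identities show
that $z = \delta^{m+1}$ is central, and that $g_i^{-1}z = \delta^{i-1}g_1^{-1}\delta^{m+2-i}$ is
positive. Therefore $z^Ng$ is positive for large $N$.
\end{proof}

\subsection{Spherical objects and their twists\label{subsec:twists}}

Let $k$ be a field and $\D$ a $k$-linear triangulated category. We write $\Hom^s(E,F) =
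\Hom(E,F[s])$, and $\Hom^*(E,F)$ for the sum over all $s \in \Z$.

\begin{definition}[{compare \cite[Definition 2.14]{seidel-thomas}}]
Let $n>0$. An object $E \in \D$ is {\em $n$-spherical} if
\begin{itemize}
\item[(S1)] $\Hom^*(E,F)$ and $\Hom^*(F,E)$ have finite dimension for all $F \in \D$;
\item[(S2)] $\Hom^*(E,E) \iso k \oplus k[-n]$ as a graded vector space;
\item[(S3)] composition $\Hom^s(F,E) \times \Hom^{n-s}(E,F) \rightarrow \Hom^n(E,E)$ is a perfect
pairing for all $F$ and $s$.
\end{itemize}
A sequence $E_1,\dots,E_m$ of $n$-spherical objects is an {\em $(A_m)$-configuration} if, for $i
\neq j$, the space $\Hom^*(E_i,E_j)$ is one-dimensional when $i,j$ are neighbours and zero
otherwise.
\end{definition}

Fix such a configuration. We assume that its twists are defined and generate a braid group
action. That is, there are exact self-equivalences $T_1,\dots,T_m$ of $\D$, with exact triangles
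\begin{equation} \label{eq:triangle}
\Hom^*(E_i,F) \otimes_k E_i \stackrel{ev}{\longrightarrow} F \longrightarrow T_iF
\qquad (F \in \D),
\end{equation}
such that $g_i \mapsto T_i$ defines a homomorphism $\rho: B_{m+1} \rightarrow \Auteq(\D)$. In the
situation of \cite[Theorem 2.18]{seidel-thomas}, and in particular in that of Theorem
\ref{th:faithful}, this is how $\rho$ is defined \cite[Definition 2.5 and Theorem
2.17]{seidel-thomas}. We abbreviate $\rho(g)(F)$ to $gF$.

For neighbours $i,j$, let $d_{ij}$ be the degree in which $\Hom^*(E_i,E_j)$ is nonzero. By (S3),
$d_{ij} + d_{ji} = n$. The next two isomorphisms are well known, see
\cite{seidel-thomas,brav-thomas}.

\begin{lemma} \label{th:twists}
$T_iE_i \iso E_i[1-n]$. If $i,j$ are neighbours, then $T_iT_jE_i \iso E_j[1-d_{ji}]$.
\end{lemma}

\begin{proof}
For $F = E_i$, the evaluation map $E_i \oplus E_i[-n] \rightarrow E_i$ is the identity on the
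first summand, so its cone is $E_i[1-n]$.

Now put $d = d_{ji}$. Apply $T_i$ to the triangle $E_j[-d] \rightarrow E_i \rightarrow T_jE_i$,
and rotate and shift the triangle $E_i[d-n] \rightarrow E_j \rightarrow T_iE_j$. This gives exact
triangles
\begin{align*}
 & T_iE_j[-d] \stackrel{u}{\longrightarrow} E_i[1-n] \longrightarrow T_iT_jE_i, \\
 & T_iE_j[-d] \stackrel{v}{\longrightarrow} E_i[1-n] \longrightarrow E_j[1-d].
\end{align*}
Here $u \neq 0$ because $T_i$ is an equivalence, and $v \neq 0$ because $E_j$ is indecomposable
by (S2). Both maps lie in a space isomorphic to $\Hom(E_j[-d],E_i) \iso k$. So they are
proportional, and their cones are isomorphic.
\end{proof}

The result to be proved is this:

\begin{theorem} \label{th:main}
Let $n \geq 2$. If $g \in B_{m+1}$ satisfies $gE_l \iso E_l$ for all $l = 1,\dots,m$, then $g =
1$. In particular, $\rho$ is injective.
\end{theorem}

\section{Faithfulness\label{sec:faithfulness}}

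\subsection{Heights}

From now on $n \geq 2$, and we put
\[
\lambda = \half n - 1 \geq 0.
\]
We first normalize degrees so that the morphisms between neighbours count as having degree $n/2$
in both directions. Since $d_{ij} + d_{ji} = n$, one can choose $\sigma_1,\dots,\sigma_m \in
\half\Z$, one after the other, such that
\begin{equation} \label{eq:offsets}
d_{ij} = \lambda + 1 + \sigma_i - \sigma_j \quad \text{for all neighbours $i,j$.}
\end{equation}
For $g \in B_{m+1}$ and $r \in \half\Z$ set
\[
V_j^r(g) = \bigoplus_{l=1}^m \Hom^{r+n+\sigma_j-\sigma_l}(E_j,gE_l), \qquad
h_j(g) = \sup\,\{ r : V_j^r(g) \neq 0 \},
\]
where $\Hom^s = 0$ for $s \notin \Z$. By (S1), $h_j(g) \in \half\Z \cup \{-\infty\}$. We call
these numbers the {\em heights} of $g$. They depend only on the isomorphism classes of
$gE_1,\dots,gE_m$.

\begin{lemma} \label{th:heights}
Let $g \in B_{m+1}$ and $r \in \half\Z$.
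\begin{itemize}
\item[(a)] $h_j(1) = 0$ for all $j$.
\item[(b)] $h_i(g_ig) = h_i(g) + 2\lambda + 1$.
\item[(c)] If $i,j$ are neighbours, then $h_j(g_ig_jg) = h_i(g) + \lambda$.
\item[(d)] If $|i-j| \geq 2$, then $V_j^r(g) \iso V_j^r(g_ig)$. If $i,j$ are neighbours, there is
an exact sequence
\begin{equation} \label{eq:sequence}
V_i^{r+\lambda}(g_ig) \longrightarrow V_j^r(g) \longrightarrow V_j^r(g_ig) \longrightarrow
V_i^{r+\lambda+1}(g_ig).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In $V_j^r(1)$, the summand $l = j$ is nonzero precisely for $r = -n$ and $r = 0$, and the others
can be nonzero only for $r = -n/2$. This proves (a).

For the rest, take $F = gE_l$ and sum over $l$. Since the twists are equivalences, Lemma
\ref{th:twists} gives
\[
\Hom^s(E_i,T_iF) \iso \Hom^{s+1-n}(E_i,F), \quad
\Hom^s(E_j,T_iT_jF) \iso \Hom^{s+1-d_{ji}}(E_i,F).
\]
By \eqref{eq:offsets}, and because $n-1 = 2\lambda+1$, these become
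\begin{equation} \label{eq:shifts}
V_i^r(g_ig) \iso V_i^{r-2\lambda-1}(g), \qquad V_j^r(g_ig_jg) \iso V_i^{r-\lambda}(g),
\end{equation}
which proves (b) and (c). Now apply $\Hom^*(E_j,-)$ to \eqref{eq:triangle}. If $|i-j| \geq 2$,
the first term of the triangle contributes nothing. If $i,j$ are neighbours, one gets
\[
\Hom^{s-d_{ji}}(E_i,F) \rightarrow \Hom^s(E_j,F) \rightarrow \Hom^s(E_j,T_iF) \rightarrow
\Hom^{s+1-d_{ji}}(E_i,F),
\]
and hence an exact sequence $V_i^{r-\lambda-1}(g) \rightarrow V_j^r(g) \rightarrow V_j^r(g_ig)
\rightarrow V_i^{r-\lambda}(g)$. Rewriting its outer terms by the first isomorphism in
\eqref{eq:shifts} yields \eqref{eq:sequence}.
\end{proof}

\subsection{Ceilings and peaks}

\begin{definition}
A {\em ceiling} for $g \in B_{m+1}$ is a sequence $c_1,\dots,c_m \in \half\Z$ such that $h_l(g)
\leq c_l$ for all $l$, and $|c_i - c_j| \leq \lambda$ for all neighbours $i,j$. An index $j$ is a
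{\em peak} of $g$ if $h_j(g) = c_j > 0$ for some ceiling $c$ for $g$.
\end{definition}

Since $\lambda \geq 0$, a constant upper bound for the heights is a ceiling. Thus, if the
greatest height of $g$ is positive, any index at which it is attained is a peak.

\begin{lemma} \label{th:ceilings}
Every ceiling for $g_ig$ is a ceiling for $g$. Every peak $j \neq i$ of $g_ig$ is a peak of $g$.
\end{lemma}

\begin{proof}
Let $c$ be a ceiling for $g_ig$. Lemma \ref{th:heights}(b) gives $h_i(g) < c_i$. For $j \neq i$,
we claim that $V_j^r(g) \rightarrow V_j^r(g_ig)$ is injective if $r > c_j$ and surjective if $r =
c_j$. By Lemma \ref{th:heights}(d) only neighbours $j$ of $i$ need to be considered. For these
$c_j + \lambda \geq c_i \geq h_i(g_ig)$, so the first term of \eqref{eq:sequence} vanishes if $r
> c_j$, and the last one if $r = c_j$. This proves the claim. Injectivity shows that $h_j(g) \leq
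c_j$. Surjectivity shows that equality holds if $h_j(g_ig) = c_j$.
\end{proof}

It follows that
\begin{equation} \label{eq:nontrivial}
\max_l\, h_l(b) > 2\lambda \quad \text{for all } b \in B^+,\ b \neq 1.
\end{equation}
Indeed, otherwise the constant $2\lambda$ would be a ceiling for $b$, and hence for the last
letter $g_i$ of a positive word for $b$. But $h_i(g_i) = 2\lambda+1$ by Lemma
\ref{th:heights}(a,b).

\begin{prop} \label{th:peaks}
If $j$ is a peak of $b \in B^+$, then $b$ begins with $g_j$.
\end{prop}

\begin{proof}
Suppose not. Choose a counterexample $(b,j)$ with $b$ as short as possible and, for this $b$,
with $H = h_j(b)$ as large as possible. Since $H>0$, we have $b \neq 1$.

Consider any factorization $b = g_ib'$ with $b' \in B^+$. Then $i \neq j$, so $j$ is a peak of
$b'$ by Lemma \ref{th:ceilings}. As $b'$ is shorter than $b$, it begins with $g_j$. Thus
\begin{equation} \label{eq:two-letters}
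b = g_ig_jb'', \qquad b'' \in B^+.
\end{equation}
The index $i$ must be a neighbour of $j$, or else $b = g_jg_ib''$. So {\em $b$ can begin with
$g_i$ only if $i$ is a neighbour of $j$.} Fix one factorization \eqref{eq:two-letters}.

Among the indices which are not neighbours of $j$, including $j$ itself, let $p$ be one for which
$M = h_p(b)$ is greatest. Then $M \geq H$. Put
\[
c_l = \begin{cases} M + \lambda & \text{if $l$ is a neighbour of $j$,} \\
M & \text{otherwise.} \end{cases}
\]
Because $j$ is a peak, its neighbours $l$ satisfy $h_l(b) \leq H + \lambda$. Hence $c$ is a
ceiling for $b$, and $p$ is a peak. We have just seen that $b$ does not begin with $g_p$, so the
choice of $j$ forces $M = H$.

By Lemma \ref{th:ceilings}, $c$ is also a ceiling for $b''$. By Lemma \ref{th:heights}(c),
$h_i(b'') = H - \lambda$. Since $i$ and $j$ have no common neighbour, $c$ takes the value $H$ at
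all neighbours of $i$. Therefore {\em $c$ remains a ceiling for $b''$ when $c_i$ is lowered from
$H + \lambda$ to $H - \lambda$.} Moreover $H - \lambda > 0$, because $H + \lambda \geq \max_l
h_l(b) > 2\lambda$ by \eqref{eq:nontrivial}. So $i$ is a peak of $b''$. Being shorter than $b$,
the braid $b''$ begins with $g_i$. Then $b \in g_ig_jg_iB^+ = g_jg_ig_jB^+$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Using Lemma \ref{th:fractions}, write $g = a^{-1}b$ with $a,b \in B^+$ of least total length. The
hypothesis gives $aE_l \iso bE_l$ for all $l$, so $a$ and $b$ have the same heights. Suppose that
$g \neq 1$. Then one of $a,b$ is nontrivial, and by \eqref{eq:nontrivial} their common greatest
height is positive. An index $j$ at which it is attained is a peak of both. By Proposition
\ref{th:peaks}, $a = g_ja'$ and $b = g_jb'$ with $a',b' \in B^+$. But then $g = (a')^{-1}b'$,
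contrary to the choice of $a$ and $b$.
\end{proof}

\begin{remark}
Outside Lemma \ref{th:fractions}, the only property of the diagram $(A_m)$ which we have used is
that it is a finite tree. This makes \eqref{eq:offsets} solvable, and ensures that two neighbours
have no common neighbour. The statement of Lemma \ref{th:fractions} holds for the Artin groups of
all finite Coxeter groups \cite{brieskorn-saito}. Hence the same proof applies to configurations
of types D and E with $n \geq 2$, and recovers that part of \cite[Theorem 1]{nordskova-volkov}.
It does not cover the case $n \leq 0$, which is also treated there.
\end{remark}

The assumption $n \geq 2$ enters through the inequality $\lambda \geq 0$. For $n = 1$ and $m \geq
2$ there are no ceilings at all. Some such failure is unavoidable, since Seidel and Thomas exhibit
an $(A_3)$-configuration on an elliptic curve for which $\rho$ has a nontrivial kernel
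\cite[section 3]{seidel-thomas}.

\begin{thebibliography}{10}

\bibitem{brav-thomas}
C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351}
(2011), 1005--1017.

\bibitem{brieskorn-saito}
E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17}
(1972), 245--271.

\bibitem{garside}
F.~A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford (2) \textbf{20}
(1969), 235--254.

\bibitem{hirano-wemyss}
Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol.
\textbf{22} (2018), 3395--3433.

\bibitem{khovanov-seidel}
M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer.
Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{licata-queffelec}
A.~M. Licata and H.~Queffelec, \emph{Braid groups of type ADE, Garside monoids, and the
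categorified root lattice}, arXiv:1703.06011.

\bibitem{nordskova-volkov}
A.~Nordskova and Y.~Volkov, \emph{Faithful actions of braid groups by twists along
ADE-configurations of spherical objects}, arXiv:1910.02401.

\bibitem{openai}
OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, 2026, available at
\texttt{github.com/openai/math}.

\bibitem{qiu-woolf}
Y.~Qiu and J.~Woolf, \emph{Contractible stability spaces and faithful braid group actions},
arXiv:1407.5986.

\bibitem{seidel-thomas}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves},
Duke Math. J. \textbf{108} (2001), 37--108; arXiv:math/0001043.

\end{thebibliography}

\end{document}
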